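\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Higher-Order Size Errors of Weak-Identification-Robust Tests via Uniform Edgeworth Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Score and conditional likelihood ratio tests are standard tools for inference under weak identification. Their size is known to converge to the nominal level uniformly over the strength of identification, but it has been open how fast it converges and whether the convergence can be accelerated. We answer both questions for i.i.d.\ moment condition models, by building Edgeworth expansions of every order that hold uniformly in the mean of the Jacobian. With one parameter, the tests have error $O(n^{-1})$ at each fixed distribution, yet their worst-case error is of exact order $n^{-1/2}$. Bootstrapping does not improve this order, whether the Jacobian statistic is resampled or held fixed. In contrast, adding one explicit term to the Jacobian statistic reduces the uniform error to $O(n^{-1})$. Further corrections reduce it below any prescribed power of $n$ without changing the asymptotic local power.
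\end{abstract}

{\small\textbf{\textit{Keywords---}} Weak instruments, Edgeworth expansion, size errors, conditional tests, bootstrap}

\section{Introduction}

Identification-robust tests are routinely used in instrumental variables (IV) regression and in the generalized method of moments (GMM). They compare the sample moments with an estimate of their Jacobian that is asymptotically independent of them, and calibrate the comparison conditionally on that estimate. The leading examples are the score test of \citet{K02,K05} and the conditional likelihood ratio (CLR) test of \citet{M03}. They are efficient when identification is strong and remain valid when it fails.

The validity of these tests is a first-order statement: the null rejection probability tends to the nominal level $\alpha$ uniformly over the strength of identification. For regular problems we know much more. A two-sided test has error $O(n^{-1})$, and the bootstrap or an analytic correction makes the error smaller still \citep{H92}. Whether any of this survives uniformly under weak identification has been open. Uniformity is the point of these tests, since a user does not know how strong the instruments are.

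Two obstacles stand in the way. First, the test statistics are not close to a fixed smooth function of sample means. Their limit involves a random direction, and the score statistic is singular where the estimated Jacobian loses rank. Second, the error depends on $\mu$, the mean of the Jacobian multiplied by $\sqrt n$, which cannot be estimated consistently. The usual route to a refinement, which estimates the leading error term and subtracts it, is therefore unavailable.

In this paper we expand the null rejection probability to every order, uniformly over all $\mu$ and over a nonparametric class of distributions. The $n^{-1/2}$ coefficient is explicit. It vanishes when $\mu=0$ and in the limit of strong identification, but generally not in between. We show that the bootstrap fails to remove it, and we construct tests that remove it and as many later terms as desired.

Our method adapts the idea that \citet{HL21} introduced for batching statistics with $t$-limits. They freeze all but one coordinate of an asymptotically normal vector, follow the boundary of the coverage event in that coordinate by the implicit function theorem, integrate against an Edgeworth expansion, and cancel terms by oddness and evenness. We freeze the Jacobian statistic and follow the boundary along rays in the space of moments. The Jacobian is then never differentiated in the expansion, so its singularity is harmless and the bounds are free of $\mu$. The parity argument now cancels every $n^{-1/2}$ term but one, and the surviving term tells us how to correct the test.

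Our main results are the following.
\begin{enumerate}
\item \emph{Uniform expansions:} For a class of tests that contains the score test with any number of parameters and the CLR test with one parameter, the rejection probability has an expansion in powers of $n^{-1/2}$, uniformly in $\mu$ (Theorem \ref{t:exp}).
\item \emph{The exact rate:} The size of the score and CLR tests exceeds $\alpha$ by a multiple of $n^{-1/2}$, already in a linear IV model with errors independent of the instruments (Proposition \ref{p:sharp}).
\item \emph{Failure of the bootstrap:} The same is true after bootstrap calibration, whether or not the Jacobian statistic is resampled (Theorem \ref{t:boot}).
\item \emph{An explicit correction:} One additional term in the Jacobian statistic gives uniform error $O(n^{-1})$ for all these tests, with unchanged critical value functions (Theorem \ref{t:one}).
\item \emph{Refinements of every order:} Each test has a nonrandomized, asymptotically equivalent version whose uniform error is below any prescribed power of $n$ (Theorem \ref{t:all}).
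\end{enumerate}

Section \ref{s:lit} discusses earlier work and Section \ref{s:tests} defines the tests. Section \ref{s:exp} gives the expansion, Section \ref{s:boot} treats the bootstrap, and Section \ref{s:corr} gives the corrections. The longer proofs are in the Appendix.

\section{Literature review}\label{s:lit}

The test of \citet{AR49} does not use the Jacobian. Its higher-order theory is that of Hotelling's statistic, but it is inefficient in overidentified models. Following the asymptotic framework of \citet{SS97}, efficient robust tests were proposed by \citet{K02} and \citet{M03} and extended to GMM by \citet{K05}. \citet{A16} studies the CLR test as a conditional linear combination of quadratic statistics, a representation that we use. \citet{AG17,AG19} prove that tests of this kind have correct asymptotic size uniformly over large classes of distributions, without a rate. \citet{ASS19} survey the area, and \citet{MRS26} give recent power comparisons.

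Under strong identification, bootstrap refinements for GMM go back to \citet{HH96}. The work closest to ours is that of \citet{MPS04}, who establish expansions for the score and CLR approaches in the linear IV model, including the case of irrelevant instruments. They treat the identified and unidentified cases separately, and the $n^{-1/2}$ term found here appears only between the two. \citet{MPS09} prove first-order validity of the bootstrap for the score test, and \citet{DM08} propose resampling from efficient restricted estimates. In two working papers, \citet{K06,K11} derives higher-order expressions for robust GMM statistics and reports that bootstrap critical values reduce the order of the error also when instruments are weak. Theorem \ref{t:boot} shows that no such reduction holds uniformly over our class of distributions for either scheme of Section \ref{s:boot}. We make no claim about other schemes or smaller classes. We know of no earlier proof of a sharp uniform rate for these tests, or of a uniform refinement of them.

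Our explicit correction is a second-order approximation to the empirical likelihood estimate of the Jacobian. That estimate is used in the robust tests of \citet{GS05}, whose theory is first-order, and it underlies the bias results of \citet{NS04} for strongly identified models. On the technical side, we use the change of variables of \citet{BG78}, and our recursion resembles the inversion of Edgeworth expansions in \citet{H83}. Expansions with $t$-limits are developed further for the cheap bootstrap by \citet{HLY26}.

\section{Identification-robust tests}\label{s:tests}

We observe i.i.d.\ copies $(g_i,G_i)$, $i=1,\dots,n$, of $(g,G)$. Here $g\in\R^k$ is the moment function at the hypothesized value of a $p$-dimensional parameter, $G\in\R^{k\times p}$ is its Jacobian, and $1\le p<k$. We identify matrices with vectors when convenient. The null hypothesis is $Eg=0$, and the strength of identification is governed by the unrestricted matrix $\mu=\sqrt n\,EG$. Let $\sigma(d)$ be the smallest singular value of $d\in\R^{k\times p}$.

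Let $F$ be the law of $Y=(g-Eg,\,G-EG)$, and let $V$ be its covariance, with blocks $V_{11},V_{12},V_{21},V_{22}$. Put
\[
B=V_{21}V_{11}^{-1},\qquad \eta=V_{11}^{-1/2}(g-Eg),\qquad e=G-EG-B(g-Eg),
\]
\[
\Omega=\Cov(e),\qquad \Gamma_{jl}=E[\eta_j\eta_l\,e]\in\R^{kp}.
\]
Hats denote the same quantities computed under the empirical distribution. The tests are built from
\[
S=\sqrt n\,\hat V_{11}^{-1/2}\bar g,\qquad D=\sqrt n\,(\bar G-\hat B\bar g).
\]
Under the null, $(S,D-\mu)$ is asymptotically distributed as $(s,z)$. Throughout, $s\sim N(0,I_k)$ and $z\sim N(0,\Omega)$ are independent. We fix $\alpha\in(0,1)$ and write $c_j$ for the upper $\alpha$-quantile of $\chi^2_j$. The standard tests are as follows.

\begin{itemize}
\item \underline{Anderson--Rubin (AR):} Reject if $|S|^2>c_k$.
\item \underline{Score (K):} Reject if $K=S'PS>c_p$, where $P$ is the orthogonal projection onto the columns of $\hat V_{11}^{-1/2}D$.
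\item \underline{CLR, for $p=1$:} Let $R=D'\hat\Omega^{-1}D$. Reject if
\[
\tfrac12\Big(|S|^2-R+\sqrt{(|S|^2-R)^2+4RK}\Big)>c(R),
\]
where $c(R)$ is the upper $\alpha$-quantile of the left side when $S$ is replaced by $s$, with $R$ and $P$ fixed.
\end{itemize}
Decisions can be defined arbitrarily when $\hat V$ is singular. All three tests belong to the following class.

\begin{definition}[Quadratic conditional test]\label{d:test}
A quadratic conditional test rejects when $Q:=S'M(D,\hat V)S>1$. Here $M(d,V)$ is a measurable function with positive semidefinite values, defined for $d\in\R^{k\times p}$ and positive definite $V$, such that:
\begin{itemize}
\item[(M1)] $P(s'M(d,V)s>1)=\alpha$ for all $(d,V)$.
\item[(M2)] $M$ is infinitely differentiable in $V$, and each derivative is bounded uniformly in $d$.
\item[(M3)] On $\{\sigma(d)>0\}$, $M$ is continuously differentiable in $d$ and $\|\nabla_dM\|\le C/\sigma(d)$.
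\end{itemize}
The bounds are required to be uniform for $V$ in compact sets of positive definite matrices.
\end{definition}

\begin{lem}\label{l:tests}
The AR, K and CLR tests are quadratic conditional tests, and satisfy $M(-d,V)=M(d,V)$.
\end{lem}

For the distributions we impose moment bounds and Cram\'er's condition. Let $\xi=\xi^{(q)}$ be a vector whose coordinates are an orthonormal basis, in $L^2(F)$, of the centered polynomials in $Y$ of degree at most $q$. This allows linear relations among the monomials, which do occur in IV models.

\begin{assumption}\label{a}
$\cF$ is a class of laws $F$ on which the eigenvalues of $V$ are bounded away from $0$ and $\infty$. For all integers $q,\nu\ge1$,
\[
\sup_{F\in\cF}E|\xi^{(q)}|^\nu<\infty,\qquad \sup_{F\in\cF}\ \sup_{|t|\ge1}\big|Ee^{it'\xi^{(q)}}\big|<1 .
\]
\end{assumption}

Below, ``uniformly'' means under the null and uniformly over $F\in\cF$ and $\mu\in\R^{k\times p}$. Each proof uses only finitely many $q$ and $\nu$, and $q=3$ suffices except in Theorem \ref{t:all}. The assumption allows heteroskedasticity and discrete instruments, as the next lemma shows.

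\begin{lem}[Linear IV]\label{l:iv}
Let $y=x'\theta+u$ and $x=\Pi'Z+v$, and take $g=Zu$ and $G=Zx'$. Suppose that $(Z,u,v)$ has a fixed law with all moments finite, that $E[Zu]=0$, that $E[ZZ']$ is nonsingular, and that $(u,v)$ has a conditional Lebesgue density given $Z$. Then the laws $F$ obtained as $\Pi$ ranges over a compact set satisfy Assumption \ref{a}.
\end{lem}

We consider only i.i.d.\ data and hypotheses on the full parameter. Inverting the tests turns each statement on size into a statement on the coverage of a confidence set.

\section{Expansions uniform in the identification strength}\label{s:exp}

We treat the standard tests together with a family of modifications. For a fixed real $\gamma$, let
\begin{equation}\label{e:Dg}
D_\gamma=D+\frac{\gamma}{\sqrt n}\sum_{j,l}\hat\Gamma_{jl}S_jS_l,\qquad Q_\gamma=S'M(D_\gamma,\hat V)S,
\end{equation}
so that $Q_0=Q$. Define the matrix $H(d)=E\big[(ss'-I)\one\{s'M(d,V)s>1\}\big]$ and the function
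\begin{equation}\label{e:b}
b(\mu)=-\sum_{j,l}E\big[H_{jl}(\mu+z)\,\Gamma_{jl}'\Omega^{-1}z\big]=-\sum_{j,l}\Gamma_{jl}'\,\nabla_\mu EH_{jl}(\mu+z).
\end{equation}
The second form follows by differentiating the Gaussian density. Both $H$ and $b$ depend on $F$ only through $V$ and $\Gamma$.

\begin{thm}[Uniform size expansion]\label{t:exp}
Suppose that Assumption \ref{a} holds and that $M$ is a quadratic conditional test. Then:
\begin{itemize}
\item For every $r\ge1$ there are bounded functions $b_j(\mu,F)$, not depending on $n$, such that uniformly
\[
P(Q_\gamma>1)=\alpha+\sum_{j=1}^rn^{-j/2}b_j(\mu,F)+O(n^{-(r+1)/2}).
\]
\item The first coefficient is $b_1=(1-\gamma)\,b(\mu)$, and $|b(\mu)|\le C/(1+\sigma(\mu))$. If $M$ is even in $d$, then $b$ is odd in $\mu$.
\end{itemize}
\end{thm}

The term $b$ comes from a single cumulant. Although $S$ and $D$ are asymptotically independent, the conditional covariance of $S$ given $D-\mu=z$ is, to second order, the matrix with entries $\delta_{jl}-2n^{-1/2}\Gamma_{jl}'\Omega^{-1}z$. This perturbation is even in $S$, so the symmetry of the acceptance region does not cancel it. It has mean zero, but it is correlated with the region, which also depends on $z$. For the K test, with $f_p$ the $\chi_p^2$ density,
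\begin{equation}\label{e:HK}
H(d)=\frac{2c_pf_p(c_p)}{p}\times\text{(projection onto the columns of }V_{11}^{-1/2}d).
\end{equation}

When $p=1$, Theorem \ref{t:exp} shows that the K and CLR tests have error $O(n^{-1})$ at every fixed distribution. Indeed, either $\mu=0$ and $b(\mu)=0$, or $|\mu|$ grows like $\sqrt n$. This rate is not uniform.

\begin{prop}[The rate $n^{-1/2}$ is attained]\label{p:sharp}
In Lemma \ref{l:iv} take $p=1$. Let $Z$ have independent coordinates with mean $0$ and variance $1$, with $EZ_1^3\ne0$ and $EZ_j^3=0$ for $j\ge2$. Let $(u,v)$ be independent of $Z$, with mean $0$, identity covariance and $E[u^2v]\neq0$. For each of the K and CLR tests there is $\mu\in\R^k$ such that, along $\Pi=\mu/\sqrt n$,
\[
\lim_{n\to\infty}\sqrt n\,\{P(Q>1)-\alpha\}>0 .
\]
\end{prop}

\begin{proof}
Along this sequence $\sqrt n\,EG=\mu$, and $(V,\Gamma)$ converges to its value at $\Pi=0$. By Theorem \ref{t:exp} and dominated convergence, the limit is $b(\mu)$ computed at that value. There $V=I$, and the only nonzero entry of $\Gamma$ is the first coordinate of $\Gamma_{11}$, which equals $\kappa=EZ_1^3\,E[u^2v]\ne0$. Hence
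\[
b(\mu)=-\kappa\,\partial_{\mu_1}EH_{11}(\mu+z).
\]
For both tests, $M(d,I)-dd'/(c_1|d|^2)\to0$ as $|d|\to\infty$; see \eqref{e:clr} for the CLR test. By \eqref{e:HK}, $EH_{11}(\mu+z)$ therefore tends to $2c_1f_1(c_1)>0$ as $\mu_1\to\infty$ with the other coordinates fixed. It tends to $0$ as $\mu_2\to\infty$ with the other coordinates zero. So it depends on $\mu_1$, and $b\not\equiv0$. Since $b$ is odd, it takes a positive value.
\end{proof}

\section{Bootstrap calibration}\label{s:boot}

To impose the null, resample $n$ times with replacement from the pairs $(g_i-\bar g,\ G_i-\hat B\bar g)$. Their mean is $(0,D/\sqrt n)$. Let $S^*,D^*,\hat V^*$ be computed from the resample. We consider two schemes.
\begin{itemize}
\item \underline{Full bootstrap:} $Q^*=S^{*\prime}M(D^*,\hat V^*)S^*$.
\item \underline{Conditional bootstrap:} $Q^*=S^{*\prime}M(D,\hat V^*)S^*$.
\end{itemize}
In both, the test rejects if $Q>\hat c$, where $\hat c=\inf\{c:P^*(Q^*>c)\le\alpha\}$ and $P^*$ is the resampling probability. Let $\lambda(d)$ be the density of $s'M(d,V)s$ at $1$, and let $\bar\lambda(\mu)=E\lambda(\mu+z)$.

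\begin{thm}[The bootstrap gives no uniform refinement]\label{t:boot}
Under the conditions of Theorem \ref{t:exp}, uniformly,
\[
P(Q>\hat c)=\alpha+n^{-1/2}b^*(\mu)+O(n^{-1}).
\]
For the conditional bootstrap $b^*=b$, and for the full bootstrap
\begin{equation}\label{e:bstar}
b^*(\mu)=b(\mu)-E\left[\frac{\lambda(\mu+z)}{\bar\lambda(\mu+z)}\,b(\mu+z)\right].
\end{equation}
If $p=1$ and $b\not\equiv0$, then $b^*\not\equiv0$. In particular, Proposition \ref{p:sharp} remains true for both bootstrap versions of the K and CLR tests.
\end{thm}

For the K test $\lambda$ is constant, so \eqref{e:bstar} reads $b(\mu)-Eb(\mu+z)$. The full bootstrap estimates $b(\mu)$ by $b(D)$, and the bias of this estimate does not shrink with $n$. The conditional bootstrap does not see the term at all.

\section{Corrections with higher-order accuracy}\label{s:corr}

We want to improve the size without paying in power. Call a sequence of distributions \emph{local} if $F\in\cF$ and $\sqrt n\,Eg$ is bounded, with $EG$ arbitrary. This covers the null, $n^{-1/2}$-alternatives under strong identification, and fixed alternatives under weak identification. Call two tests \emph{asymptotically equivalent} if, along every local sequence, they reach the same decision with probability tending to one.

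\subsection{Approach 1: Adjust the Jacobian statistic}

The factor $1-\gamma$ in Theorem \ref{t:exp} singles out
\[
D_1=D+n^{-3/2}\sum_{i=1}^n(\hat\eta_i'S)^2\,\hat e_i ,
\]
where $\hat\eta_i=\hat V_{11}^{-1/2}(g_i-\bar g)$ and $\hat e_i=G_i-\bar G-\hat B(g_i-\bar g)$.

\begin{thm}[Uniform error of order $n^{-1}$]\label{t:one}
Under the conditions of Theorem \ref{t:exp}, $P(Q_1>1)=\alpha+O(n^{-1})$ uniformly. The tests $Q_1>1$ and $Q>1$ are asymptotically equivalent.
\end{thm}

The correction has no tuning parameter and is the same for every test in the class. It can be motivated by expanding the empirical likelihood weights $n^{-1}(1+t'g_i)^{-1}$ to second order, with $t\approx\hat V_{11}^{-1}\bar g$, in the weighted average of the $G_i$. The linear term produces $D$ and the quadratic term produces $D_1-D$.

\subsection{Approach 2: Adjust the critical value recursively}

Although $\mu$ cannot be estimated consistently, the error coefficients can be estimated without bias in the limit. When $M$ is smooth in $d$, Gaussian integration by parts writes each coefficient as $E\beta(\mu+z)$ for an explicit function $\beta$, as in \eqref{e:b}. We can then correct the test by $\beta(D)$. Let $\hat m$ denote a vector of sample central moments of $Y$.

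\begin{thm}[Uniform error of any order]\label{t:all}
Under the conditions of Theorem \ref{t:exp}, fix $r\ge1$.
\begin{itemize}
\item Suppose that all derivatives of $M$ in $(d,V)$ exist and are bounded, uniformly in $d$ and locally uniformly in $V$. Then there are functions $a_1,\dots,a_r$, not depending on $n$ or $\cF$, such that the test that rejects when
\begin{equation}\label{e:adj}
Q\,\Big(1+\sum_{j=1}^rn^{-j/2}a_j(D,\hat m)\Big)>1
\end{equation}
has null rejection probability $\alpha+O(n^{-(r+1)/2})$ uniformly.
\item For an arbitrary quadratic conditional test, there is a nonrandomized test based on $(S,D,\hat m)$ with the same uniform accuracy.
\end{itemize}
In both cases the new test is asymptotically equivalent to the test $Q>1$.
\end{thm}

The second claim covers the K and CLR tests. It is obtained by smoothing $M$ in $d$ at a slowly vanishing scale. The functions $a_j$ involve moments of growing order, so we view Theorem \ref{t:all} as settling what is attainable, and Theorem \ref{t:one} as the correction to use in practice.

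\appendix

\section{A General Expansion}\label{A}

From now on $h=n^{-1/2}$, $\zeta=D_\gamma-\mu$, and $\phi$ is the standard normal density in the relevant dimension. For a symmetric matrix $A$ and a multi-index $\beta$, let
\[
\Psi_\beta(A)=E[s^\beta\one\{s'As>1\}].
\]

\begin{lem}\label{l:gauss}
\begin{itemize}
\item[(a)] Each $\Psi_\beta$ is infinitely differentiable on the space of symmetric matrices.
\item[(b)] If $A\neq0$ is positive semidefinite, then $\frac{d}{dc}\Psi_0(cA)|_{c=1}>0$, and the solution $c(A)$ of $\Psi_0(A/c)=\alpha$ is smooth near $A$. The positive semidefinite matrices with $\Psi_0(A)=\alpha$ form a compact set not containing $0$. In particular, (M1) implies that $M$ is bounded and that $\lambda$ is bounded away from $0$.
\item[(c)] $\sup_\mu P(\sigma(\mu+z)\le\eps)\le C\eps$, where $C$ depends only on $p$ and a lower bound for the eigenvalues of $\Omega$.
\end{itemize}
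\end{lem}

\begin{proof}
Let $\vartheta=s/|s|$ and $\Lambda_j(w)=E[|s|^j\one\{|s|^2w>1\}]$. The function $\Lambda_j$ vanishes for $w\le0$ and is smooth for $w>0$, and all its derivatives tend to $0$ as $w\downarrow0$. Since $\Psi_\beta(A)=E[\vartheta^\beta\Lambda_{|\beta|}(\vartheta'A\vartheta)]$, (a) follows.

In (b), the derivative equals $E[w\Lambda_0'(w)]$ with $w=\vartheta'A\vartheta$. It is positive, and it is the density of $s'As$ at $1$. The implicit function theorem gives the smoothness of $c(A)$. The level set is closed, and it is bounded because $\Psi_0(A)\ge P(\|A\|\chi_1^2>1)$.

For (c), if $\sigma(d)\le\eps$, then some column of $d$ is within $\sqrt p\,\eps$ of the span of the others. Given the other columns of $\mu+z$, the component of that column along a unit normal to their span is Gaussian with variance bounded below.
\end{proof}

Fix $q\ge3$. Let $m$ be the vector of central moments of $Y$ of orders $2,\dots,q$, let $\hat m$ be its sample version, and put $U=(\hat m-m)/h$. To cover the bootstrap, we work with the class $\cF_n(q,\nu,C_0)$ of laws for which the eigenvalues of $V$ lie in $[1/C_0,C_0]$ and $\xi=\xi^{(q)}$ satisfies
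\[
E|\xi|^\nu\le C_0,\qquad |Ee^{it'\xi}|\le1-1/C_0\quad\text{for }1\le|t|\le n^\nu .
\]

Call a measurable function $A(d,m,t)$ with symmetric $k\times k$ values \emph{admissible} if it has two properties, for $|t|\le1$ and locally uniformly in $m$ with $V$ positive definite. First, $A$ is smooth in $(m,t)$, and $A$ and these derivatives are bounded uniformly in $d$. Second, $A$ is continuously differentiable in $d$ on $\{\sigma(d)>0\}$, with $\|\nabla_dA\|\le C(1+1/\sigma(d))$.

The \emph{formal expansion} of the mean of a polynomial in $(S,\zeta,U)$ is the following power series in $h$. Expand the polynomial by Taylor's formula in the centered averages of monomials of $Y$, and take expectations term by term. Each coefficient is a polynomial in finitely many moments of $F$, with coefficients that are smooth functions of $V$.

\begin{thm}\label{t:gen}
Given $r,q,\gamma$, there are an integer $\nu$ and polynomials $\pi_{l,\delta}(s,z)$ of degree at most $3l+|\delta|$, with $\pi_{0,0}=1$, such that
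\[
P\big(S'A(D_\gamma,\hat m,h)S>1\big)=\sum_{j=0}^rh^jb_j+O(h^{r+1}),
\]
\begin{equation}\label{e:bj}
b_j=\sum_{l+|\delta|+i=j}\frac1{\delta!\,i!}\,E\left[\partial_{\tilde m}^\delta\partial_t^i\int\one\{s'A(\mu+z,\tilde m,t)s>1\}\,\pi_{l,\delta}(s,z)\phi(s)\,ds\,\Big|_{\tilde m=m,\,t=0}\right].
\end{equation}
For each $C_0$, this holds under the null, uniformly over $F\in\cF_n(q,\nu,C_0)$, over $\mu$, and over admissible $A$ obeying common bounds.

Moreover, for every polynomial $T$, the number $E[T(s,z)\pi_{l,\delta}(s,z)]$ is the coefficient of $h^l$ in the formal expansion of $E[T(S,\zeta)U^\delta]$. Consequently $\pi_{l,\delta}$ does not depend on $\mu$ or $A$, is unchanged when $q$ is increased, and has coefficients that are smooth functions of finitely many moments of $F$.
\end{thm}

\begin{proof}
Put $\eps=h^{r+1}$ and $L=\log n$, and take $n$ large. No constant below depends on $\mu$.

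\emph{Step 1: Coordinates.} Choose the basis $\xi=(\eta,\Omega^{-1/2}e,\xi_3)$, and let $W=h\sum_i\xi(Y_i)=(W_1,W_2,W_3)$. The sample average of a monomial of degree at most $q$ is its mean plus a linear function of $hW$, with bounded coefficients if $\nu\ge2q$. The statistics $S$, $\zeta$ and $\hat m$ depend on the data only through the $Y_i$, and $hS$, $h\zeta$ and $\hat m$ are smooth functions of these averages. Hence
\[
X:=(S,\Omega^{-1/2}\zeta,W_3)=h^{-1}\Phi(hW),
\]
where $\Phi(0)=0$, $\nabla\Phi(0)=I$, and each derivative of $\Phi$ is uniformly bounded on a fixed ball. On a smaller fixed ball $\Phi$ has an inverse with the same properties. Thus $\hat m=m+\Theta(hX)$, where $\Theta(0)=0$ and $\Theta$ has bounded derivatives. Writing $x=(s,\Omega^{-1/2}z,w)$, set
\[
\mathcal Q_t(x)=s'A\big(\mu+z,\ m+\Theta(tx),\ t\big)s .
\]
On $\{|W|\le3L\}$ the test statistic is $\mathcal Q_h(X)$.

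\emph{Step 2: The law of the coordinates.} Let $\tilde W=W+\eps^3\mathcal N$, with $\mathcal N$ an independent standard normal vector. By Lemma \ref{l:edge}, the law of $\tilde W$ is within $O(\eps)$ in total variation of the Edgeworth density $\phi(1+\sum_{l\le r}h^le_l)$. In particular $P(|\tilde W|>L/2)=O(\eps)$. Let $\tilde X=h^{-1}\Phi(h\tilde W)$ if $|\tilde W|\le3L$, and $\tilde X=\infty$ otherwise.

Transform the Edgeworth density by this map, and regard $h$ as a variable $t\in[0,h]$. For $|x|\le2L$ we have $t^{-1}\Phi^{-1}(tx)=x+O(t|x|^2)$ and $t|x|^3=o(1)$. So each $t$-derivative of the transformed density is bounded by $C(1+|x|)^C\phi(x)$. By Taylor's formula, on $\{|x|\le2L\}$ the law of $\tilde X$ is within $O(\eps)$ in total variation of
\begin{equation}\label{e:dens}
\phi(x)\Big(1+\sum_{l=1}^rh^lp_l(x)\Big),
\end{equation}
where $p_l$ is a polynomial of degree at most $3l$ with bounded coefficients. On this ball \eqref{e:dens} is at most $2\phi(x)$ in absolute value.

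\emph{Step 3: Smoothing the indicator.} Let $\tilde z$ be the $z$-component of $\tilde X$. By Step 2 and Lemma \ref{l:gauss}(c), the event
\[
\{|\tilde W|\le L/2,\quad|\mathcal N|\le L,\quad\sigma(\mu+\tilde z)\ge\eps\}
\]
has probability $1-O(\eps)$. On it, $|\tilde X|\le L$ and $|X-\tilde X|\le2\eps^3L$. Since $\sigma$ is Lipschitz, $\sigma(\mu+z)\ge\eps/2$ along the segment from $\tilde X$ to $X$. Admissibility then gives $|\mathcal Q_h(X)-\mathcal Q_h(\tilde X)|\le CL^3\eps^2\le\eps$.

Choose smooth distribution functions $f^\pm$ on $\R$, with densities supported in $[1-2\eps,1+2\eps]$ and $j$-th derivatives $O(\eps^{-j})$, such that $f^-(y)\le\one\{y>1+\eps\}$ and $f^+(y)\ge\one\{y>1-\eps\}$. Let $0\le\chi\le1$ be smooth, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. For $f=f^\pm$ put
\[
I(t)=\int f(\mathcal Q_t(x))\,\psi_t(x)\,dx,\qquad \psi_t(x)=\chi(x/L)\phi(x)\Big(1+\sum_{l=1}^rt^lp_l(x)\Big).
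\]
Up to $O(\eps)$, the rejection probability lies between the two values of $I(h)$.

\emph{Step 4: Moving the boundary along rays.} We claim that $|I^{(r+1)}(t)|\le C$ on $[0,h]$, with $C$ independent of $\eps$. Freeze $(z,w)$ and let $\mathcal E=s\cdot\nabla_s$. The matrix in $\mathcal Q_t$ depends on $s$ only through $\Theta(tx)$, so for $|x|\le2L$,
\[
\mathcal E\mathcal Q_t=2\mathcal Q_t+O(hL^3).
\]
Hence $\mathcal E\mathcal Q_t\ge1/4$ wherever $\mathcal Q_t\ge1/4$. Let $\omega$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$, and define
\[
y_t=\omega(\mathcal Q_t)\,\frac{\partial_t\mathcal Q_t}{\mathcal E\mathcal Q_t}.
\]
By the implicit function theorem, $-y_ts$ is the velocity with which the boundary $\{\mathcal Q_t=1\}$ moves along the ray through $s$. By admissibility, $y_t$ and its derivatives in $(s,t)$ are bounded by polynomials in $|x|$. No derivative in $z$ is involved.

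Since $f'$ is supported where $\omega=1$, we have $\partial_t[f(\mathcal Q_t)]=y_t\,\mathcal E[f(\mathcal Q_t)]$. Integration by parts in $s$ gives
\[
I'(t)=\int f(\mathcal Q_t)\,\mathcal L\psi_t\,dx,\qquad \mathcal L\psi=\partial_t\psi-\operatorname{div}_s(s\,y_t\psi).
\]
Iterating, $I^{(r+1)}(t)=\int f(\mathcal Q_t)\mathcal L^{r+1}\psi_t\,dx$. As $|f|\le1$ and $|\mathcal L^{r+1}\psi_t|\le C(1+|x|)^C\phi(x)$, the claim follows. Therefore $I(h)=\sum_{j\le r}h^jI^{(j)}(0)/j!+O(\eps)$.

\emph{Step 5: The coefficients.} Define polynomials $p_{l,\delta}$, $l\le r$, as the Taylor coefficients in
\[
\big(t^{-1}\Theta(tx)\big)^\delta\Big(1+\sum_lt^lp_l(x)\Big)\sim\sum_lt^lp_{l,\delta}(x),
\]
and let $\pi_{l,\delta}(s,z)=\int p_{l,\delta}(x)\phi(w)\,dw$. Their degrees are at most $3l+|\delta|$. Differentiating under the integral sign,
\[
\frac{I^{(j)}(0)}{j!}=\sum_{l+|\delta|+i=j}\frac1{\delta!\,i!}\int\partial_{\tilde m}^\delta\partial_t^i\,f\big(s'A(\mu+z,\tilde m,t)s\big)\Big|_{\tilde m=m,\,t=0}\ p_{l,\delta}(x)\chi(x/L)\phi(x)\,dx .
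\]
Removing $\chi$ costs $O(\eps^{-r}L^Ce^{-L^2/2})=O(\eps)$. We then integrate out $w$ and use
\[
\int f(s'As)s^\beta\phi(s)\,ds=\int\Psi_\beta(A/c)f'(c)\,dc .
\]
By Lemma \ref{l:gauss}(a), this function of $A$ and its derivatives differ from those of $\Psi_\beta(A)$ by $O(\eps)$ on bounded sets. So $I^{(j)}(0)/j!=b_j+O(\eps)$ for both $f^+$ and $f^-$, which proves the expansion.

Finally, undo the change of variables of Step 2. This shows that, through order $h^r$, the series $\sum_lh^lE[T\pi_{l,\delta}]$ is the integral of the Taylor series of $T(S,\zeta)U^\delta$ in $W$ against the Edgeworth density. That density has the same polynomial moments as $W$ through order $h^r$, so the series is the formal expansion. Taking for $T$ the Hermite polynomials in $(s,\Omega^{-1/2}z)$ of degree at most $3l+|\delta|$ determines $\pi_{l,\delta}$, and gives the last assertions.
\end{proof}

\section{Proof of Theorem \ref{t:exp}}

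We compute the first coefficient in a form that also covers the later theorems.

\begin{lem}\label{l:first}
Let $A=M(d,V)\big(1+\sum_{j\ge1}t^ja_j(d,m)\big)$ be admissible, where the sum is finite and $M$ satisfies (M1). Then $b_0=\alpha$ and
\[
b_1=(1-\gamma)\,b(\mu)+E[a_1(\mu+z,m)\lambda(\mu+z)].
\]
\end{lem}

\begin{proof}
By (M1), $b_0=\alpha$. In \eqref{e:bj} with $j=1$, the term $i=1$ is $E[a_1\lambda]$.

In a term with $|\delta|=1$, the polynomial $\pi_{0,\delta}$ is linear in $(s,z)$. Its $s$-part integrates to zero, because the rejection region is symmetric in $s$. Its $z$-part multiplies a derivative of $\Psi_0(M)\equiv\alpha$. So these terms vanish.

It remains to compute $E[\one\{s'M(\mu+z,V)s>1\}\pi_{1,0}(s,z)]$. The formal expansion of an even polynomial in $(S,\zeta)$ has no term of order $h$. Hence $\pi_{1,0}$ is a combination of Hermite polynomials of degrees $1$ and $3$. Those that are odd in $s$ contribute zero by symmetry. Those that do not involve $s$ contribute $\alpha$ times their mean, which is zero. The remaining part is
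\begin{equation}\label{e:left}
\tfrac12\sum_{j,l}(s_js_l-\delta_{jl})\,\kappa_{jl}'\Omega^{-1}z,
\end{equation}
where $\kappa_{jl}$ is the coefficient of $h$ in the formal expansion of $E[(S_jS_l-\delta_{jl})\zeta]$.

Let $s^0,z^0,\Delta,\Xi$ be $\sqrt n$ times the sample averages of $\eta$, $e$, $\eta\eta'-I$ and $e\eta'$. Up to terms of order $h^2$,
\[
S=s^0+hJs^0,\qquad \zeta=z^0-h\,\Xi s^0+h\gamma\sum_{j,l}\Gamma_{jl}s_j^0s_l^0 .
\]
Here $J$ is linear in $\Delta$. It satisfies $J+J'=-\Delta$, because $I+hJ$ approximates $\hat V_{11}^{-1/2}V_{11}^{1/2}$, whose Gram matrix is $(I+h\Delta)^{-1}$ to this order. Writing $\Xi_l$ for the $l$-th column of $\Xi$, we have
\[
\Cov(s^0,z^0)=0,\qquad \Cov(\Delta_{jl},z^0)=\Cov(s^0_j,\Xi_l)=\Gamma_{jl}.
\]
There are four contributions to $\kappa_{jl}$, the last three given by the Gaussian formula for fourth moments:
\begin{itemize}
\item the third moment $E[s_j^0s_l^0z^0]$ gives $\Gamma_{jl}$;
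\item the term $Js^0$ gives $\Cov(J_{jl}+J_{lj},z^0)=-\Gamma_{jl}$;
\item the term $-\Xi s^0$ gives $-\Cov(s_j^0,\Xi_l)-\Cov(s_l^0,\Xi_j)=-2\Gamma_{jl}$;
\item the term in $\gamma$ gives $2\gamma\Gamma_{jl}$.
\end{itemize}
Thus $\kappa_{jl}=-2(1-\gamma)\Gamma_{jl}$, and \eqref{e:left} contributes $(1-\gamma)b(\mu)$.
\end{proof}

Now apply Theorem \ref{t:gen} with $q=3$ and $A=M$, which is admissible by (M1)--(M3). This gives the expansion. The coefficients are bounded by Lemma \ref{l:gauss}(a), and Lemma \ref{l:first} identifies $b_1$.

The function $b$ is bounded. Suppose $\sigma(\mu)\ge1$. Since $Ez=0$, we may replace $H(\mu+z)$ by $H(\mu+z)-H(\mu)$ in the first form of \eqref{e:b}. By (M3) and Lemma \ref{l:gauss}(a), this difference is at most $C|z|/\sigma(\mu)$ when $|z|\le\sigma(\mu)/2$. The same bound is trivial for larger $z$, as $H$ is bounded. So $|b(\mu)|\le C/\sigma(\mu)$. If $M$ is even in $d$, then $EH(\mu+z)$ is even in $\mu$, and $b$ is odd. \qed

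\section{Proofs of Other Results}

\begin{proof}[Proof of Lemma \ref{l:tests}]
For the AR test, $M=I/c_k$. For the K test, $M=P/c_p$, where we let $P$ be a fixed projection of rank $p$ if $\sigma(d)=0$. Otherwise write $d=OT$, where $O$ has orthonormal columns and $\|T^{-1}\|=1/\sigma(d)$. Then $P$ is a smooth function of $(O,V)$ and $O$ ranges over a compact set, which gives (M2). Perturbing $d$ by $\Delta$ has the same effect on $P$ as perturbing $O$ by $\Delta T^{-1}$, which gives (M3). Formula \eqref{e:HK} follows from $E[(\chi_p^2-p)\one\{\chi_p^2>c\}]=2cf_p(c)$.

The CLR statistic is the nonnegative root of $x^2-(|S|^2-R)x-RK$. It exceeds $c>0$ exactly when $K/c+(|S|^2-K)/(c+R)>1$. Hence
\begin{equation}\label{e:clr}
M=\frac{P+\tau(I-P)}{\bar c(\tau)},\qquad \tau=\frac{c(R)}{c(R)+R},
\end{equation}
where $\bar c(\tau)=c(R)$ is the upper $\alpha$-quantile of $\chi_1^2+\tau\chi_{k-1}^2$. By Lemma \ref{l:gauss}(b), $\bar c$ is smooth and positive on $[0,1]$.

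The ratio $\bar c(\tau)/\tau$ is nonincreasing, so $R=(1-\tau)\bar c(\tau)/\tau$ has a negative derivative on $(0,1]$. Therefore $(1+R)^{-1}=\tau/\{\tau+(1-\tau)\bar c(\tau)\}$ has a positive derivative on $[0,1]$. So $\tau$ is a smooth function of $(1+R)^{-1}\in[0,1]$, and $\tau\to0$ as $R\to\infty$. The function $(1+d'\Omega^{-1}d)^{-1}$ obeys the bounds in (M2) and (M3), and hence so does $M$. Evenness is clear in all cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:iv}]
A linear combination of nonconstant monomials in $(g,G)$ is a polynomial in $(u,x)$ without constant term, whose coefficients are polynomials in $Z$. Since $(u,x)$ has a conditional density, the combination is almost surely constant only if all these coefficients vanish almost surely. This condition does not involve $\Pi$.

Let $T$ be a vector of nonconstant monomials of degree at most $q$ that is a basis modulo such relations. For $q=1$ there are no relations, because $E[ZZ']$ is nonsingular. The covariance of $T$ is nonsingular and continuous in $\Pi$, so its eigenvalues are bounded away from $0$ and $\infty$. This gives the conditions on $V$ and on the moments of $\xi$.

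If Cram\'er's condition failed, there would be $\Pi_j\to\Pi$ and $t_j$ with $|t_j|\to\rho\in(0,\infty]$, $t_j/|t_j|\to\vartheta$ and $|E_{\Pi_j}e^{it_j'T}|\to1$. Translation is continuous in $L^1$, so the law of $(Z,u,x)$ is continuous in $\Pi$ in total variation. Hence $|E_\Pi e^{it_j'T}|\to1$. For $Z$ in a set $\mathcal Z$ of positive probability, $\vartheta'T$ is a nonconstant polynomial in $(u,x)$.

If $\rho<\infty$, then $\vartheta'T$ takes countably many values almost surely. This is impossible, since its conditional law has no atoms on $\mathcal Z$. If $\rho=\infty$, we use Proposition 2.1 of \citet{SW}. It states that $|\int_{\mathcal C}e^{i\mathsf p}|\le C\|\mathsf p\|^{-1/q}$ for a convex subset $\mathcal C$ of the unit ball and a real polynomial $\mathsf p$ of degree at most $q$ without constant term, where $\|\mathsf p\|$ is the norm of the coefficients. After rescaling, and approximating the conditional density in $L^1$ by step functions, we get $E[e^{it_j'T}\mid Z]\to0$ on $\mathcal Z$. This is again a contradiction.
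\end{proof}

\begin{proof}[Proof of Theorem \ref{t:boot}]
Take $q=3$, $r=1$, $\gamma=0$, and the corresponding $\nu$. In the resampling world, $\mu$ is replaced by $D$, and $F$ by the empirical law $\hat F$ of $Y_i-\bar Y$.

We first show that, for some $C_0$, $\hat F\in\cF_n(3,\nu,C_0)$ with probability $1-O(h^2)$. By Chebyshev's inequality, with this probability $\hat V$ is close to $V$, the sample covariance $\hat\Sigma$ of $\xi$ is close to $I$, and the sample mean of $|\xi|^\nu$ is bounded. Then $\hat\Sigma^{-1/2}(\xi-\bar\xi)$ is the required basis for $\hat F$.

On this event the empirical characteristic function of $\xi$ has a bounded Lipschitz constant. Apply Hoeffding's inequality on a grid of mesh $1/n$ in $\{|t|\le2n^\nu\}$, which has polynomially many points. It shows that the empirical and true characteristic functions are uniformly close on this ball, outside an event of exponentially small probability. Assumption \ref{a} and \eqref{e:double} now give the required bound.

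Consider the full bootstrap, and display the dependence of $b$ and $\bar\lambda$ on $m$. Theorem \ref{t:gen} and Lemma \ref{l:first}, applied to $\hat F$ and $A=M(1+ta)$, give
\[
\big|P^*\big(Q^*(1+ha)>1\big)-\alpha-h\{b(D,\hat m)+a\bar\lambda(D,\hat m)\}\big|\le C_1h^2
\]
uniformly for $a$ in a bounded interval. Let $a_1=-b/\bar\lambda$, which is bounded because $\bar\lambda$ is bounded below. Take $a=a_1(D,\hat m)\pm C_2h$ with $C_2$ large. The two resulting probabilities lie on opposite sides of $\alpha$, so
\[
\big|1/\hat c-1-ha_1(D,\hat m)\big|\le C_2h^2 .
\]
Up to probability $O(h^2)$, the event $\{Q>\hat c\}$ therefore lies between the rejection events of the two functions $A=M(1+ta_1\pm C_2t^2)$. These are admissible, since $b$ and $\bar\lambda$ are Gaussian convolutions in $d$ of bounded functions that are smooth in $m$. A second application of Theorem \ref{t:gen} and Lemma \ref{l:first}, now to $F$, gives \eqref{e:bstar}.

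For the conditional bootstrap, apply the same argument in the resampling world to the function $(d,V)\mapsto M(D,V)$. It satisfies (M1)--(M3) with the same constants and does not depend on $d$. Its coefficient \eqref{e:b} is zero, so $\hat c=1+O(h^2)$ and $b^*=b$.

Now let $p=1$, and suppose that \eqref{e:bstar} vanishes identically. Then $a_1$ satisfies
\[
a_1(\mu)=\frac{E[\lambda(\mu+z)a_1(\mu+z)]}{E\lambda(\mu+z)}\qquad\text{for all }\mu .
\]
The right side is an average of $a_1$ against an everywhere positive probability density. By Theorem \ref{t:exp}, the continuous function $a_1$ tends to $0$ at infinity, so $|a_1|$ attains its maximum. Evaluating the identity at a maximizer forces $a_1\equiv0$, that is, $b\equiv0$.

For the K and CLR tests $\lambda$ and $\bar\lambda$ are even, so $b^*$ is odd. It is also continuous in $(V,\Gamma)$. The proof of Proposition \ref{p:sharp} then yields a point with $b^*(\mu)>0$.
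\end{proof}

The claims on asymptotic equivalence rest on the following lemma.

\begin{lem}\label{l:loc}
Along every local sequence, $S$ and $1/\sigma(D)$ are $O_p(1)$. If $Q'-Q\to0$ in probability, then the tests $Q'>1$ and $Q>1$ agree with probability tending to one.
\end{lem}

\begin{proof}
Pass to a subsequence along which $V$ and $\sqrt n\,Eg$ converge. By the central limit theorem, $(S,D-\mu,\hat V)$ converges in law to $(s+s_0,z+z_0,V_\infty)$ for some constants $s_0,z_0,V_\infty$. By Skorokhod's theorem we may take the convergence to be almost sure. Lemma \ref{l:gauss}(c) gives $1/\sigma(D)=O_p(1)$, however $\mu$ varies with $n$.

By (M2) and (M3), $Q-(s+s_0)'M(\mu+z+z_0,V_\infty)(s+s_0)\to0$ in probability. The density of $s+s_0$ is at most a constant times that of $\sqrt2s$. So by Lemma \ref{l:gauss}(a), given $z$, this quadratic form is within $\eps$ of $1$ with probability $O(\eps)$. The two tests can disagree only if $|Q-1|\le|Q'-Q|$, and the claim follows.
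\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
The size claim is Theorem \ref{t:exp} with $\gamma=1$ and $r=1$. Along a local sequence $D_1-D=O_p(h)$, so $Q_1-Q\to0$ in probability by (M3) and Lemma \ref{l:loc}. The same lemma gives the equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Take $\gamma=0$. Call a function of $(d,m)$ \emph{regular} if it is smooth, and it and its derivatives are bounded uniformly in $d$ and locally uniformly in $m$. Suppose first that $M$ is regular and satisfies (M1). By Lemma \ref{l:gauss}, so are $\lambda$ and $1/\lambda$ regular.

We construct regular $a_1,\dots,a_r$ by induction. Suppose that $A=M(1+\sum_{i<j}t^ia_i)$ has $b_1=\dots=b_{j-1}=0$ for all $(\mu,F)$. By \eqref{e:bj}, $b_j$ is a finite sum of terms $E[T(z)\varphi(\mu+z,m)]$. Here $\varphi$ is regular, and $T$ is a polynomial whose coefficients are smooth functions of finitely many moments of $F$. We enlarge $q$ so that $m$ includes these moments, which changes none of the coefficients \eqref{e:bj}.

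Gaussian integration by parts, $E[z\,\varphi(z)]=\Omega\,E[\nabla\varphi(z)]$, applied repeatedly, removes the polynomials. It gives
\[
b_j(\mu,F)=E\beta_j(\mu+z,m)
\]
for a regular function $\beta_j$. Put $a_j=-\beta_j/\lambda$, and add $t^ja_jM$ to $A$. This affects only those terms of \eqref{e:bj} with $i\ge j$. So $b_1,\dots,b_{j-1}$ are unchanged, and $b_j$ changes by $E[a_j\lambda]=-b_j$. This completes the induction.

Theorem \ref{t:gen}, with the final value of $q$, gives the size claim for \eqref{e:adj}. Along a local sequence the factor in \eqref{e:adj} is $1+O_p(h)$, so Lemma \ref{l:loc} gives the equivalence.

For a general $M$, let $\Upsilon$ have a smooth density supported in the unit ball of $\R^{k\times p}$. For $\rho>0$ define
\[
\bar M_\rho(d,V)=E\,M(d+\rho\Upsilon,V),\qquad M_\rho=\bar M_\rho/c(\bar M_\rho),
\]
with $c(\cdot)$ as in Lemma \ref{l:gauss}(b). The values of $\bar M_\rho$ lie in the convex hull of the compact level set in that lemma. This hull is compact and excludes $0$, since the trace is bounded below on it. So $M_\rho$ satisfies (M1), and it is regular by (M2). Since $c(M)=1$, (M3) gives
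\begin{equation}\label{e:moll}
\|M_\rho-M\|\le C\rho/\sigma(d)\qquad\text{if }\sigma(d)\ge2\rho .
\end{equation}

Apply the first part to $M_{1/j}$, with $r+1$ in place of $r$. The order $q$ can be taken the same for all $j$. We obtain constants $n_j$ and $C_j$ such that the corrected test has uniform error at most $C_jh^{r+2}$ for $n\ge n_j$. We may also assume that its functions $a_i$ are bounded by $C_j$ for all $d$ and for $m$ in a fixed compact neighborhood of the moment vectors of $\cF$.

Let $j=j(n)\to\infty$ so slowly that $n\ge n_{j(n)}$ and $C_{j(n)}\le h^{-1/2}$ for all large $n$. The resulting test has uniform error $O(h^{r+1})$. Along a local sequence, its statistic differs from $Q$ by $o_p(1)$, by \eqref{e:moll} and Lemma \ref{l:loc}. That lemma also gives the equivalence.
\end{proof}

\section{Edgeworth Expansion for Smoothed Sums}

We use two results of \citet{BR}. Let $\xi_1,\xi_2,\dots\in\R^N$ be i.i.d.\ with mean zero, identity covariance and $E|\xi_1|^\nu\le C_0$, where $\nu\ge3$. Let $W=n^{-1/2}\sum_{i\le n}\xi_i$, and let $E_r=\phi\,(1+\sum_{l\le r}n^{-l/2}e_l)$ be its Edgeworth density, where $e_l$ has degree at most $3l$. In this section a hat denotes the Fourier transform.
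\begin{itemize}
\item (Theorem 9.10.) There are $c,C>0$, depending only on $(N,\nu,C_0)$, such that for $|t|\le c\sqrt n$ and $|\beta|\le\nu$,
\[
\big|\partial^\beta\big(Ee^{it'W}-\hat E_{\nu-3}(t)\big)\big|\le Cn^{-(\nu-2)/2}(1+|t|)^Ce^{-|t|^2/4}.
\]
\item (Lemma 11.6.) If $\int(1+|x|^{N+1})|f|<\infty$, then $\|f\|_{L^1}\le C_N\max_{|\beta|\le N+1}\int|\partial^\beta\hat f|$.
\end{itemize}

\begin{lem}\label{l:edge}
Let $\eps=n^{-(r+1)/2}$ and $\nu\ge\max\{N+1,\,2r+4\}$. Suppose in addition that $|Ee^{it'\xi_1}|\le1-1/C_0$ for $1\le|t|\le n^\nu$. If $\mathcal N$ is an independent standard normal vector, then the density of $W+\eps^3\mathcal N$ is within $C\eps$ of $E_r$ in $L^1$, where $C$ depends only on $(N,r,\nu,C_0)$.
\end{lem}

\begin{proof}
Every characteristic function $\varphi$ satisfies
\begin{equation}\label{e:double}
1-|\varphi(2t)|^2\le4(1-|\varphi(t)|^2).
\end{equation}
Hence $|Ee^{it'\xi_1}|\le1-c'$ for $c\le|t|\le n^\nu$ and some $c'>0$. Apply the second result to the function with Fourier transform
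\[
\big(Ee^{it'W}-\hat E_{\nu-3}(t)\big)\,e^{-\eps^6|t|^2/2}.
\]
On $|t|\le c\sqrt n$, the first result bounds the integrals by $O(\eps)$. On $c\sqrt n<|t|\le n^\nu$, the derivatives of order at most $N+1$ are bounded by $n^Ce^{-c''n}$. On $|t|>n^\nu$, the derivatives of the first factor are bounded and $\eps^3|t|\ge n$, so the Gaussian factor makes the integrals exponentially small.

Thus the density of $W+\eps^3\mathcal N$ is within $O(\eps)$ in $L^1$ of the convolution of $E_{\nu-3}$ with the law of $\eps^3\mathcal N$. That convolution is within $O(\eps^3)$ of $E_{\nu-3}$, which is within $O(\eps)$ of $E_r$.
\end{proof}

\end{document}
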